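\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\Si}{\Sigma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the convergence criterion]
{A short proof of the convergence criterion in the augmented
Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondello showed that convergence in the augmented Teichm\"uller space can be
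tested away from the nodes, either on hyperbolic metrics or on quasiconformal
dilatations. We give a short proof, which uses only moduli of annuli and
elementary hyperbolic geometry.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of Mondello's criterion \cite{Mo} for convergence
in the augmented Teichm\"uller space $\Tbar(S)$ (Theorem~\ref{thm:main}).
Roughly, the criterion says that the Fenchel-Nielsen coordinates of
$[f_n:S\to(\Si_n,g_n)]$ tend to those of $[f:S\to(\Si,g)]$ exactly when there
are maps $h_n$ from the smooth locus of $\Si$ to $\Si_n$, compatible with the
markings, such that on compact sets
\begin{itemize}
\item[(i)] the metrics $h_n^*g_n$ tend to $g$, or merely
\item[(ii)] the dilatation of $h_n$ tends to $1$.
\end{itemize}
In addition, the $h_n$ can be given a prescribed ``standard'' form near the
nodes.

The hard part is to deduce convergence from (ii). In \cite{Mo} this is done by
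cutting $\Si_n$, grafting infinite cylinders, comparing the new hyperbolic
metric with the old one, and modifying $h_n$ into a globally quasiconformal
map. The last step rests on a theorem about maps of the disc, proved there
with Rengel's inequality, Gr\"otzsch's extremal domain and two quasiconformal
extension theorems.

We alter neither the surfaces nor the maps, so none of this is needed. The
length of a closed geodesic is almost determined by the conformal structure of
a large neighbourhood of it, as the following local form of Wolpert's
inequality shows (see Section~\ref{sec:qc}).

\begin{lemma*}
Let $h:U\to V$ be a $K$-quasiconformal homeomorphism between incompressible
open subsets of complete hyperbolic surfaces $X$ and $Y$. If $U$ contains the
$w$-neighbourhood of a closed geodesic $\beta$, then
\[
\tfrac{2}{\pi}\arctan(\sinh w)\,\ell_Y(h\beta)\le K\,\ell_X(\beta).
\]
\end{lemma*}

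Applied to $h_n$, it bounds lengths on $\Si_n$ from above. The main point is
that it also applies to $h_n^{-1}$. The image of each cusp contains a very
short loop, and a geodesic of bounded length stays far from such loops, so a
large neighbourhood of the geodesic lies where $h_n^{-1}$ is almost conformal.

In the other direction we work one pair of pants at a time, as in \cite{Mo}.
Our map is a weighted average of three coordinate changes, each tending to the
identity, and so it requires no distortion estimate.

Section~\ref{sec:collar} sets up coordinates on collars and hexagons, and
Section~\ref{sec:standard} constructs the maps of pairs of pants. The
conventions on $\Tbar(S)$ are fixed in Section~\ref{sec:teich}, and the
criterion is stated and proved in Section~\ref{sec:main}.

Several ingredients are borrowed. The statement, the standard maps, and the use
of moduli to see that the pinched curves become short come from \cite{Mo}. The
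lemma above is proved by the covering argument of Wolpert
\cite[Lemma~3.1]{Wo}; Fujikawa has a related refinement, with the same
function of $w$, for globally quasiconformal maps (see \cite[\S2.3]{Ma}).
Averaging nearby maps by a partition of unity is a familiar device (compare
\cite{Ka}), and recovering twists from lengths is the idea of the classical
$9g-9$ theorem (see \cite{Bu}).

The comparison of topologies on $\Tbar(S)$ goes back to Abikoff \cite{Ab}, and
later treatments are in \cite{HK} and \cite{BCGGM}. Maps of pairs of pants
with explicit dilatation bounds, which we do not obtain, are built by longer
computations in \cite{Bi} and \cite{BMMS}. We use no result from these five
papers or from \cite{Mo}.

\section{Quasiconformal maps and lengths}\label{sec:qc}

The annulus $\{0<\operatorname{Im}z<M\}/\Z$ has modulus $M$. We need four
textbook facts (see \cite[Chapter~I]{LV}).
\begin{itemize}
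\item A $K$-quasiconformal homeomorphism changes the modulus of an annulus by
a factor at most $K$.
\item An essential subannulus of $A$ has modulus at most $\Mod A$.
\item If $A$ has a conformal metric of area at most $a$, the infimum of the
lengths of the loops that generate $\pi_1(A)$ is at most $\sqrt{a/\Mod A}$.
\item A homeomorphism that is $K$-quasiconformal off finitely many analytic
curves is $K$-quasiconformal.
\end{itemize}

In this section hyperbolic surfaces are complete, oriented, without boundary
and possibly disconnected. We write $\ell_X(\beta)$ for the infimum of the
lengths of curves freely homotopic to $\beta$ in $X$; curves need not be
simple. An open subset is \emph{incompressible} if each of its components is
$\pi_1$-injective. Put $c(w)=\frac2\pi\arctan(\sinh w)$, so that $c(w)\to1$ as
$w\to\infty$.

\begin{lemma}\label{lem:length}
Let $h:U\to V$ be a $K$-quasiconformal homeomorphism between incompressible
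open subsets of hyperbolic surfaces $X$ and $Y$. If $U$ contains the
$w$-neighbourhood of a closed geodesic $\beta$, then
$c(w)\,\ell_Y(h\beta)\le K\,\ell_X(\beta)$.
\end{lemma}

\begin{proof}
Put $\ell=\ell_X(\beta)$ and $\ell'=\ell_Y(h\beta)$; we may assume $\ell'>0$.
Let $\hat U,\hat X$ be the annular covers of $U,X$ associated with $\beta$,
and $\hat V,\hat Y$ those of $V,Y$ associated with $h\beta$. Then $h$ lifts to
a $K$-quasiconformal homeomorphism $\hat U\to\hat V$. By incompressibility,
$\hat V$ is an essential subannulus of $\hat Y$, and $\hat U$ is the component
of the preimage of $U$ in $\hat X$ that contains the core geodesic. Hence
$\hat U$ contains the $w$-neighbourhood of the core. In
$\hat X=\Hy/(z\sim e^{\ell}z)$ this neighbourhood is the sector
$|\arg z-\pi/2|<\arctan(\sinh w)$, of modulus $\pi c(w)/\ell$. Therefore
\[
\pi c(w)/\ell\le\Mod\hat U\le K\Mod\hat V\le K\Mod\hat Y=K\pi/\ell'.
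\qedhere
\]
\end{proof}

We also quote a classical relative of the collar lemma.

\begin{lemma}[{\cite[\S8.3]{Be}}]\label{lem:loops}
If two loops of lengths $u$ and $v$, based at the same point of a hyperbolic
surface, generate a non-cyclic subgroup of the fundamental group, then
$\sinh(u/2)\sinh(v/2)\ge1$.
\end{lemma}

\section{Collars and hexagons}\label{sec:collar}

Near a closed geodesic of length $\ell>0$ we use Fermi coordinates
$(\rho,\theta)$, where $\rho$ is the signed distance and $\theta\in\R/\Z$. The
metric is $d\rho^2+\ell^2\cosh^2\!\rho\,d\theta^2$. On either side we may
replace $\rho$ by the length $r=\ell\cosh\rho$ of the equidistant curve, and
the metric becomes
\begin{equation}\label{eq:metric}
ds_\ell^2=\frac{dr^2}{r^2-\ell^2}+r^2d\theta^2,\qquad r>\ell .
\end{equation}
For $\ell=0$ this is the metric of a cusp, with conformal coordinate
$\theta+\sqrt{-1}/r$.

Fix any continuous function $t:[0,\infty)\to(0,1]$; a particular one is chosen
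in \cite{Mo}. The \emph{collar} $A(\ell)$ is the region
$\ell\le r\le L(\ell)$ whose area is $t(\ell)\,\ell/(2\sinh(\ell/2))$, read as
$t(0)$ when $\ell=0$. This area equals $\sqrt{L(\ell)^2-\ell^2}$, so $L$ is
continuous and $L(0)=t(0)$.

A pair of pants $P$ with boundary lengths $\ell_1,\ell_2,\ell_3\ge0$ is the
double of a right-angled hexagon $H\subset\Hy$ along three sides
$b_1,b_2,b_3$, the \emph{seams}. The side $\alpha_i$ opposite to $b_i$ has
length $\ell_i/2$, and is an ideal vertex if $\ell_i=0$. Indices are taken
modulo $3$.

\begin{lemma}[Collar lemma, {\cite[Chapter~4]{Bu}}]
For every choice of $t$, the three boundary geodesics or cusps of $P$ have
pairwise disjoint neighbourhoods $A_i$ isometric to $A(\ell_i)$.
\end{lemma}

Normalize the coordinates on $A_i$ so that $\theta_i=0$ on $b_{i+1}$ and
$\theta_i=1/2$ on $b_{i-1}$, with $H$ in between. The reflection of $P$ fixes
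no other points of $A_i$, so $A_i$ misses $b_i$. Letting $\theta_i$ range over
$\R$, we regard $(r_i,\theta_i)$ as coordinates on the half-plane bounded by
the line of $\alpha_i$ on the side of $H$, or on all of $\Hy$ if $\ell_i=0$.
If $\ell_i>0$, then $(\rho_i,\theta_i)$ are coordinates on all of $\Hy$.

\begin{lemma}\label{lem:hexagon}
If $\ell_{i,n}\to\ell_i$ for $i=1,2,3$, the corresponding hexagons $H_n$ can
be placed in $\Hy$ so that the lines of their seams converge to those of $H$.
Then, in $C^\infty$ on compact subsets of $\Hy$,
\[
(\rho_{i,n},\theta_{i,n})\to(\rho_i,\theta_i)\ \text{ if }\ell_i>0,\qquad
(r_{i,n},\theta_{i,n})\to(r_i,\theta_i)\ \text{ if }\ell_i=0 .
\]
\end{lemma}

\begin{proof}
View $\Hy$ as the upper sheet of $\langle x,x\rangle=-1$ in $\R^{2,1}$. Let
$e_i$ be the inward unit normal of $b_i$, so that $\langle x,e_i\rangle$ is
the hyperbolic sine of the signed distance from $x$ to the line of $b_i$. The
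Gram matrix $G$ of $e_1,e_2,e_3$ has diagonal entries $1$ and off-diagonal
entries $-\cosh(\ell_i/2)$. Thus $\det G\le-4$, and $G$ determines the three
lines up to isometry. The Gram matrices $G_n$ of $H_n$ tend to $G$. The change
of basis $(G^{-1}G_n)^{1/2}$ therefore gives vectors $e_{i,n}\to e_i$ with
Gram matrix $G_n$, which proves the first claim.

If $\ell_i>0$, the common perpendiculars $\alpha_{i,n}$ converge to
$\alpha_i$, and so do the Fermi coordinates. For the other case, put
$s_\ell(u)=\sinh(\ell u)/\ell$ and $s_0(u)=u$, a smooth function of
$(\ell,u)$. In every hexagon we have
\[
\langle x,e_{i+1}\rangle=r_i\,s_{\ell_i}(\theta_i),\qquad
\langle x,e_{i-1}\rangle=r_i\,s_{\ell_i}(\tfrac12-\theta_i).
\]
These equations determine $r_i>0$ and $\theta_i$, and their Jacobian
$-r_i\,s_{\ell_i}(1/2)$ does not vanish. So $(r_i,\theta_i)$ depends smoothly
on $x$, $e_{i\pm1}$ and $\ell_i$, even at $\ell_i=0$. In particular, if
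$\ell_i=0$, then $r_{i,n}>\ell_{i,n}$ eventually holds on any fixed large
ball. The ball meets the line of $b_{i,n}$, so it lies in the half-plane where
$(r_{i,n},\theta_{i,n})$ are coordinates.
\end{proof}

\section{Standard maps}\label{sec:standard}

Following \cite{Mo}, a map $A(\ell)\to A(0)$ is \emph{standard} if it is the
increasing affine bijection in $r$ and a fixed rotation in $\theta$. Up to
this rotation, its inverse away from the cusp is
\[
\sigma_\ell(r,\theta)=\Bigl(\ell+\frac{L(\ell)-\ell}{L(0)}\,r,\ \theta\Bigr).
\]
The formula makes sense for all $r>0$, and it tends to the identity as
$\ell\to0$. By \eqref{eq:metric},
\begin{equation}\label{eq:standard}
\sigma_\ell^*(ds_\ell^2)\to ds_0^2
\quad\text{uniformly on compact subsets of $\{r>0\}$, as }\ell\to0 .
\end{equation}

\begin{proposition}\label{prop:pants}
Let $(P_n,g_n)$ and $(P,g)$ be pairs of pants with boundary lengths
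$\ell_{i,n}\to\ell_i$. Remove the cusps from $P$, and the corresponding cusps
or geodesics from $P_n$. For large $n$ there are diffeomorphisms
$h_n:P\to P_n$, respecting hexagons and seams, such that
\begin{itemize}
\item[(a)] on $A_i$, the map $h_n$ is $\sigma_{\ell_{i,n}}$ if $\ell_i=0$, and
is the identity in Fermi coordinates if $\ell_i>0$;
\item[(b)] $h_n^*g_n\to g$ in $C^\infty$ on compact sets.
\end{itemize}
\end{proposition}

\begin{proof}
Place the hexagons as in Lemma~\ref{lem:hexagon}. The formula prescribed on
$A_i$ by (a) defines a map $u_{i,n}:\Hy\to\Hy$. By that lemma,
$u_{i,n}\to\mathrm{id}$ in $C^\infty$ on compact sets. The reflections in the
two seams $b_j$, $j\ne i$, are $\theta_i\mapsto-\theta_i$ and
$\theta_i\mapsto1-\theta_i$, so $u_{i,n}$ intertwines them with the
reflections in $b_{j,n}$.

The three open sets $P\setminus(A_{i-1}\cup b_i\cup A_{i+1})$ cover $P$.
Choose a smooth partition of unity $\psi_1,\psi_2,\psi_3$ subordinate to them
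and invariant under the reflection of $P$. Then $\psi_i=1$ near $A_i$ and
$\psi_i=0$ near $b_i$. Extend the $\psi_i$ to a neighbourhood of $H$ in $\Hy$
by reflection in the sides, and define, in the hyperboloid model,
\[
h_n(x)=\frac{y}{\sqrt{-\langle y,y\rangle}},\qquad
y=\sum_{i=1}^3\psi_i(x)\,u_{i,n}(x).
\]
Then $h_n=u_{i,n}$ near $A_i\cap H$, and $h_n\to\mathrm{id}$ in $C^\infty$ on
compact sets. Near $b_j$ only the terms with $i\ne j$ occur. Since reflections
are linear, $h_n$ intertwines there the reflections in $b_j$ and $b_{j,n}$.

Let $H^\circ$ be the compact hexagon obtained from $H$ by cutting off the
collars of the cusps, and let $H_n^\circ$ be obtained from $H_n$ by cutting
off the corresponding collars. For large $n$, the map $h_n$ embeds a
neighbourhood of $H^\circ$, being $C^1$-close to the identity. It takes the
three sides that are not seams onto the corresponding sides of $H_n^\circ$. It
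takes each remaining side injectively into the correct line, with the correct
endpoints. Thus $h_n(\partial H^\circ)=\partial H_n^\circ$, and so
$h_n(H^\circ)=H_n^\circ$. Putting back the collars, we get a diffeomorphism
$H\to H_n$. It doubles smoothly across the seams, and the double satisfies (a)
and (b).
\end{proof}

\section{The augmented Teichm\"uller space}\label{sec:teich}

Let $S$ be a compact oriented surface with $\chi(S)<0$, possibly with
boundary. A \emph{marking} $f:S\to(\Si,g)$ contracts to points some disjoint,
homotopically nontrivial, pairwise non-isotopic simple closed curves
$\g_1,\dots,\g_k$. Interior curves become nodes and boundary curves become
cusps. Off $\Gamma=\g_1\cup\dots\cup\g_k$, the map $f$ is an oriented
diffeomorphism onto the smooth locus $\Si_{sm}$, on which $g$ is a complete
hyperbolic metric of finite area with geodesic boundary. The points of
$\Tbar(S)$ are the markings up to isotopy and isometry. For a closed curve
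$\beta\subset S\setminus\Gamma$ we put
$\ell_\beta(f)=\ell_{\Si_{sm}}(f\beta)$, and we put $\ell_{\g_i}(f)=0$ for
$i\le k$.

Extend $\Gamma$ to a pants decomposition $\g_1,\dots,\g_N$ that includes the
boundary curves. For an interior curve $\g_j$ that is not contracted, the
Fenchel-Nielsen twist $\tau_j\in\R$ is the signed distance along the geodesic
between the feet of two chosen seams, one on each side. It is measured in the
universal cover, between lifts selected by the marking. By definition,
$[f_n]\to[f]$ if
\begin{itemize}
\item[(a)] for large $n$, each curve contracted by $f_n$ is isotopic to one of
$\g_1,\dots,\g_k$;
\item[(b)] $\ell_{\g_j}(f_n)\to\ell_{\g_j}(f)$ for all $j$, and
$\tau_j(f_n)\to\tau_j(f)$ for all interior $\g_j$ with $j>k$.
\end{itemize}
If $\partial S\ne\emptyset$, this is equivalent to convergence of the doubles.

\begin{definition}
An embedding $h_n:\Si_{sm}\to(\Si_n)_{sm}$ is a \emph{comparison map} for
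$[f_n]$ if, on each compact subset of $\Si_{sm}$, it equals
$\tilde f_n\circ f^{-1}$ for some $\tilde f_n\in[f_n]$.
\end{definition}

We will use one topological fact. Let $\beta\subset S\setminus\Gamma$ be a
closed curve with $\ell_\beta(f)>0$.
\begin{itemize}
\item[(T)] The curve $\beta$ is not homotopic in $S$ to a power of any $\g_i$,
$i\le k$. A curve in $S\setminus\Gamma$ that is homotopic to $\beta$ in $S$ is
homotopic to it in $S\setminus\Gamma$.
\end{itemize}
To see this, make $\Gamma$ geodesic for a hyperbolic metric on $S$. Each curve
in $S\setminus\Gamma$ can be tightened within its own piece, and the closed
geodesic in a homotopy class of $S$ is unique.

\section{The convergence criterion}\label{sec:main}

Let $R_\g(f)$ be the union of the collars $A(\ell_\g(f))$ on the two sides of
the geodesic or node that corresponds to $\g$; there is only one collar if
$\g\subset\partial S$. A map is standard on $R_\g(f)$ if it is standard on
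each collar, after extension by continuity to the core.

The conditions below concern only large $n$; in (3) and (5), how large may
depend on the compact set. Away from the contracted curves, the maps need only
be piecewise $C^1$ in (2) and (3), and homeomorphisms in (4) and (5). The ones
we construct are smooth.

\begin{theorem}[Mondello]\label{thm:main}
Suppose that $[f:S\to(\Si,g)]\in\Tbar(S)$ contracts $\g_1,\dots,\g_k$, and put
$\Si^\circ=\Si\setminus\bigcup_{i\le k}R_{\g_i}(f)$. The following conditions
on a sequence $[f_n:S\to(\Si_n,g_n)]$ in $\Tbar(S)$ are equivalent.
\begin{enumerate}
\item $[f_n]\to[f]$.
\item $\ell_{\g_i}(f_n)\to0$ for $i\le k$, and there are comparison maps $h_n$
such that $h_n^{-1}$ is standard on each $R_{\g_i}(f_n)$ and $h_n^*g_n\to g$
uniformly on $\Si^\circ$.
\item There are $\tilde f_n\in[f_n]$ such that
$(\tilde f_n\circ f^{-1})^*g_n\to g$ uniformly on compact subsets of
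$\Si_{sm}$.
\item $\ell_{\g_i}(f_n)\to0$ for $i\le k$, and there are comparison maps $h_n$
such that $h_n^{-1}$ is standard on each $R_{\g_i}(f_n)$ and $h_n$ is
$K_n$-quasiconformal on $\Si^\circ$, with $K_n\to1$.
\item There are $\tilde f_n\in[f_n]$ such that, on each compact
$F\subset\Si_{sm}$, the map $\tilde f_n\circ f^{-1}$ is a
$K_{n,F}$-quasiconformal homeomorphism onto its image, with $K_{n,F}\to1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Mo} the map $h_n$ of (2) and (4) is written
$\tilde f_n\circ f^{-1}$. A standard map onto a cusp does not twist, whereas
(1) allows arbitrary twisting of $f_n$ about $\Gamma$. This twisting has to be
absorbed next to $\Gamma$, and comparison maps make that explicit. For the
maps constructed below, the identity $h_n=\tilde f_n\circ f^{-1}$ holds on all
of $\Si_{sm}$ once $f$ is replaced by $h_n^{-1}\circ\tilde f_n$. This is a
representative of $[f]$ that differs from $f$ only in an arbitrarily thin
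neighbourhood of $\Gamma$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\implies$(2). Choose $f_n$ so that it takes each $\g_j$ to its geodesic,
node or cusp, and apply Proposition~\ref{prop:pants} to each pair of pants.

Let $\g_j$ be an interior curve with $j>k$, and let $\vartheta$ and
$\vartheta_n$ be the values of $\tau_j/\ell_{\g_j}$ at $[f]$ and $[f_n]$. In
both surfaces take Fermi coordinates with $\theta=0$ on the chosen seam on the
side $\rho<0$. The maps on the two sides then send $(\rho,\theta)$ to
$(\rho,\theta)$ and to $(\rho,\theta+\vartheta_n-\vartheta)$. Join them by
\[
(\rho,\theta)\mapsto
\bigl(\rho,\ \theta+(\vartheta_n-\vartheta)\Phi(\rho)\bigr),
\]
where $\Phi$ is a fixed smooth function that passes from $0$ to $1$ in a small
interval around $0$. We obtain diffeomorphisms
$h_n:\Si_{sm}\to\Si_n\setminus f_n(\Gamma)$ whose inverses are standard on the
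$R_{\g_i}(f_n)$, $i\le k$. Since $\vartheta_n\to\vartheta$, we have
$h_n^*g_n\to g$ on compact sets, even in $C^\infty$.

The map $h_n$ matches the hexagons and inserts exactly the difference of the
twist angles along each interior $\g_j$, $j>k$. By the definition of the
twists, $f_n^{-1}\circ h_n\circ f$ is therefore isotopic to the identity of
$S\setminus\Gamma$. Cut off the vector field of this isotopy outside a large
compact subset of $S\setminus\Gamma$. This gives a diffeomorphism $\phi$ of
$S$, isotopic to the identity, that equals $f_n^{-1}\circ h_n\circ f$ on any
prescribed compact set. Taking $\tilde f_n=f_n\circ\phi$ shows that $h_n$ is a
comparison map.

\medskip
(2)$\implies$(4) and (3)$\implies$(5). If
$(1-\e)g\le h^*g_n\le(1+\e)g$, then the dilatation of $h$ is at most
$\sqrt{(1+\e)/(1-\e)}$.

\medskip
(2)$\implies$(3) and (4)$\implies$(5). By \eqref{eq:standard}, and because
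horocycles are analytic curves, the convergence assumed on $\Si^\circ$ holds
on every compact subset of $\Si_{sm}$. Choose $\tilde f_n$ so that
$\tilde f_n\circ f^{-1}=h_n$ outside the cusp neighbourhoods $\{r<1/n\}$.

\medskip
(5)$\implies$(1). Doubling does not change dilatations, so we may assume that
$S$ is closed. Put $h_n=\tilde f_n\circ f^{-1}$. For $0<\delta<1$, let
$U_\delta$ be the complement in $\Si$ of the $2k$ cusp neighbourhoods
$\{r\le\delta\}$. For fixed $\delta$ and large $n$, the map $h_n$ is a
quasiconformal homeomorphism of $U_\delta$ onto an open subset of
$(\Si_n)_{sm}$, with dilatation tending to $1$.

The complement of $f^{-1}(U_\delta)$ consists of annuli around
$\g_1,\dots,\g_k$. The curves contracted by $\tilde f_n$ lie in these annuli,
which gives condition (a) of Section~\ref{sec:teich}. Moreover
$f^{-1}(U_\delta)$ is incompressible in $S$, so $U_\delta$ and
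$h_n(U_\delta)$ are incompressible in $\Si_{sm}$ and $(\Si_n)_{sm}$. We prove
condition (b) in three steps.

\smallskip
\emph{Step 1: short loops.} Each of the $2k$ annuli $\{\delta<r<1\}$ has
modulus $1/\delta-1$, and $\Si_n$ has area $2\pi|\chi(S)|$. As soon as the
dilatation is less than $2$, the image of each annulus contains a loop that
generates its fundamental group and has length less than
\[
\e(\delta)=\sqrt{\frac{4\pi|\chi(S)|}{1/\delta-1}} .
\]
We call these the \emph{short loops}. Since $\e(\delta)\to0$ as $\delta\to0$,
we get $\ell_{\g_i}(f_n)\to0$ for $i\le k$.

\smallskip
\emph{Step 2: lengths.} Let $\beta\subset S\setminus\Gamma$ be any closed
curve with $\ell_\beta(f)>0$. We claim that $\ell_\beta(f_n)\to\ell_\beta(f)$.

Given $w$, the $w$-neighbourhood of the geodesic of $\beta$ in $\Si_{sm}$ lies
in some $U_\delta$. Applying Lemma~\ref{lem:length} to $h_n$, and letting
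first $n$ and then $w$ tend to infinity, we get
$\limsup\ell_\beta(f_n)\le\ell_\beta(f)$. By (T) and (a), the curve
$\tilde f_n(\beta)$ is homotopic to a closed geodesic $\beta_n$ of
$(\Si_n)_{sm}$, whose length is thus at most $B=\ell_\beta(f)+1$ for large
$n$.

Given $w$ again, choose $\delta$ so small that
$\sinh(\e(\delta)/2)\sinh(B/2+w)<1$. For large $n$, the $w$-neighbourhood
$W_n$ of $\beta_n$ misses the short loops. Indeed, at a common point there
would be a loop of length less than $\e(\delta)$ in the class of some $\g_i$,
and a loop of length at most $B+2w$ in the class of $\beta$. These generate a
non-cyclic group, by (T) and because the simple curve $\g_i$ is primitive.
This contradicts Lemma~\ref{lem:loops}.

By (T), the curve $\tilde f_n^{-1}(\beta_n)$ does not lie in an annulus around
any $\g_i$, so $\beta_n$ meets $h_n(\Si\setminus\{r<1\})$. A path from this
set to the complement of $h_n(U_\delta)$ must cross the image of one of the
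annuli of Step~1, and hence meets a short loop. As $W_n$ is connected, we
conclude that $W_n\subset h_n(U_\delta)$.

So Lemma~\ref{lem:length} applies to $h_n^{-1}$ and $\beta_n$. By (T), the
curve $h_n^{-1}(\beta_n)$ is homotopic to $f(\beta)$ in $\Si_{sm}$, and we
obtain $c(w)\,\ell_\beta(f)\le\liminf\ell_\beta(f_n)$. Letting $w\to\infty$
proves the claim. In particular, all the length coordinates converge.

\smallskip
\emph{Step 3: twists.} Fix $j>k$, and write $(\ell,\tau)$ and
$(\ell_n,\tau_n)$ for the length and twist of $\g_j$ at $[f]$ and $[f_n]$. In
the universal cover of the component of $S\setminus\Gamma$ containing $\g_j$,
a lift of $\g_j$ borders two lifted pairs of pants. Choose deck
transformations $\xi$ and $\eta$ that stabilize the first and the second
respectively, and that do not commute with $\g_j$.

Put $D_s=\operatorname{diag}(e^{s/2},e^{-s/2})$, acting on the upper
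half-plane. Normalize the holonomy of $[f]$ so that $\g_j$ acts by $D_\ell$
and the two chosen seams end at $\sqrt{-1}$ and $e^\tau\sqrt{-1}$. Then $\xi$
and $\eta$ act by $X$ and $D_\tau YD_{-\tau}$, where
$X,Y\in\mathrm{SL}_2(\R)$ depend, up to sign, only on the boundary lengths of
the two pairs of pants. They are fixed words in the reflections in the seams.
By Lemma~\ref{lem:hexagon}, the analogous matrices for $[f_n]$ satisfy
$X_n\to X$ and $Y_n\to Y$, for suitable signs.

In a discrete group, an element that shares a fixed point with a hyperbolic
element commutes with it. So $X$ and $Y$ fix neither $0$ nor $\infty$, and
their off-diagonal entries are nonzero. Thus both exponentials occur in
\[
T(s)=\tr(XD_sYD_{-s})
=x_{11}y_{11}+x_{22}y_{22}+x_{21}y_{12}\,e^{s}+x_{12}y_{21}\,e^{-s}.
\]
Define $T_n$ in the same way; its coefficients tend to those of $T$.

The element $\xi\g_j^m\eta\g_j^{-m}$ has trace $\pm T(\tau+m\ell)$, so it is
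hyperbolic for every large integer $m$. A hyperbolic element of length
$\lambda$ has trace $\pm2\cosh(\lambda/2)$, so Step~2 gives
\[
|T_n(\tau_n+m\ell_n)|\to|T(\tau+m\ell)|\qquad\text{as }n\to\infty .
\]
One such $m$ shows that $\tau_n$ is bounded. Any limit point $\tau'$ satisfies
$|T(\tau'+m\ell)|=|T(\tau+m\ell)|$ for all large $m$. Dividing by $e^{m\ell}$
and letting $m\to\infty$, we find $\tau'=\tau$. Hence $\tau_n\to\tau$, and (1)
follows.
\end{proof}

\end{document}
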